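\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Prop}[Lm]{Proposition}
\newtheorem{Cor}[Lm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Dimension of the stochastic sea]{On the dimension of the stochastic sea: a proof without splitting asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorodetski proved that generic conservative homoclinic bifurcations, and the standard map at topologically generic large parameters, produce transitive sets of Hausdorff dimension two that are limits of horseshoes and of elliptic islands. We give a shorter proof. The required horseshoes of the H\'enon map are obtained from Liouville's theorem, the Phragm\'en--Lindel\"of principle and first derivative estimates, in place of the asymptotics of separatrix splitting and the theory of thickness.
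\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper gives a simpler proof of Gorodetski's theorem \cite{G} that \emph{for a residual set of large parameters the standard map has an increasing sequence of horseshoes whose dimension tends to two}, and of his corresponding theorem on homoclinic bifurcations. The new point is that \emph{the H\'enon horseshoes behind both results can be built from the qualitative fact that the separatrices do not coincide}.

A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set. We call it a \emph{horseshoe} if it is a Cantor set. An elliptic periodic point is \emph{generic} if it has no resonance of order at most four and its first Birkhoff coefficient is nonzero. By Moser's twist theorem such a point lies in an elliptic island.

\subsection{Standard map}

The standard family on $\T^2=\R^2/\mathbb Z^2$ is
$$
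f_k(x,y)=(x+y+k\sin 2\pi x,\ y+k\sin 2\pi x).
$$
Duarte \cite{D1} found horseshoes of $f_k$ that fill the torus as $k\to\infty$ and are generically accumulated by islands. Gorodetski enlarged them as follows.

\begin{Thm}[\cite{G}]\label{t.1}
There are $k_0>0$ and a residual set $\mathcal R\subset[k_0,\infty)$ such that each $f_k$, $k\in\mathcal R$, has basic sets $\Lambda_k^{(0)}\subset\Lambda_k^{(1)}\subset\cdots$ with these properties.
\begin{enumerate}
\item $\Lambda_k^{(0)}$ is defined for all $k\ge k_0$, and its continuation to $k+\varepsilon$ lies in $\Lambda^{(0)}_{k+\varepsilon}$ for small $\varepsilon>0$.
\item $\Lambda_k^{(0)}$ is $4k^{-1/3}$-dense in $\T^2$.
\item $\dim_H\Lambda_k^{(n)}\to2$ as $n\to\infty$.
\item The invariant set $\Omega_k=\overline{\bigcup_n\Lambda_k^{(n)}}$ is transitive and has dimension $2$.
\item Every open ball centered on $\Omega_k$ meets $\Omega_k$ in a set of dimension $2$.
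\item Elliptic islands accumulate at every point of $\Omega_k$.
\end{enumerate}
\end{Thm}

\begin{Thm}[\cite{G}]\label{t.2}
There is $k_0>0$ such that, for every $\delta>0$ and all $k$ in an open dense subset of $[k_0,\infty)$, the map $f_k$ has a $4k^{-1/3}$-dense basic set of dimension greater than $2-\delta$.
\end{Thm}

The recent preprints \cite{O,S} prove that $f_k$ has positive metric entropy for all large $k$, so that the set of points with nonzero exponents even has positive area. Their arguments are much longer and are specific to the standard family. We do not use them.

\subsection{Hyperbolic sets of large Hausdorff dimension}

\subsubsection{The area preserving H\'enon family}
As in \cite{G}, everything rests on the maps
$$
H_a(X,Y)=(Y,\,-X+a-Y^2)
$$
near the parameter $a=-1$, at which their fixed points are born.

\begin{Thm}\label{t.henon}
For every $\delta>0$ there are parameters $a>-1$, arbitrarily close to $-1$, for which the saddle fixed point of $H_a$ belongs to a horseshoe of dimension greater than $2-\delta$.
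\end{Thm}

The auxiliary Theorem 3 of \cite{G} says more: it gives a two-branch horseshoe for every $a$ slightly above $-1$. The main theorems need only one parameter for each $\delta$.

The proof in \cite{G} refines Duarte's construction \cite{D2,D3}. It uses a convergent Birkhoff normal form uniform in the parameter, Gelfreich's flow box coordinates, and the asymptotic formula for the exponentially small splitting with its nonzero Stokes constant \cite{GB,GS}. The dimension is then estimated through lateral thickness and a distortion theorem, which requires bounds on second derivatives of the return map.

Our proof of Theorem \ref{t.henon} uses none of these tools. Let $e^{\pm h}$ be the multipliers of the saddle. The splitting is a bounded holomorphic function of $h$ in a sector of opening almost $\pi$. It is not identically zero, so it cannot decay as fast as $\exp(-h^{-1-\nu})$ for any $\nu>0$. This crude bound yields an interval of length about $h^{1+\nu}$ on which the splitting function has nearly constant slope. That interval and its mirror image carry a horseshoe with about $h^{-1+4\nu}$ branches and expansion at most about $h^{-1-2\nu}$. Its dimension is estimated by counting.

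\subsubsection{Conservative homoclinic bifurcations}
Let $M^2$ be a surface with an area form. We call a map \emph{conservative} if it preserves this form. The \emph{homoclinic class} $H(P,f)$ of a saddle $P$ is the closure of the union of its transversal homoclinic orbits. It contains every horseshoe through $P$.

\begin{Thm}[\cite{G}]\label{t.main}
Let $\{f_\mu\}$ be a $C^\infty$ family of conservative diffeomorphisms of $M^2$ that generically unfolds, at $\mu=0$, a quadratic homoclinic tangency of a saddle fixed point $P_\mu$. For every $\delta>0$ there is an open set $\mathcal U\subset\R$ with $0\in\overline{\mathcal U}$ such that:
\begin{enumerate}
\item for $\mu\in\mathcal U$, the point $P_\mu$ lies in a basic set that has persistent homoclinic tangencies and dimension greater than $2-\delta$;
\item $P_\mu$ has a homoclinic tangency for a dense set of $\mu\in\mathcal U$;
\item for a residual set of $\mu\in\mathcal U$,
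\begin{enumerate}
\item[(3.1)] generic elliptic points accumulate on all of $H(P_\mu,f_\mu)$,
\item[(3.2)] $H(P_\mu,f_\mu)$ contains hyperbolic sets of dimension arbitrarily close to $2$, and so has dimension $2$,
\item[(3.3)] $\dim_H\{x\in H(P_\mu,f_\mu): P_\mu\in\omega(x)\cap\alpha(x)\}=2$.
\end{enumerate}
\end{enumerate}
\end{Thm}

For applications to fluids and celestial mechanics see \cite{BFP,GMP,GK}. Like \cite{G}, we take the existence of intervals with dense tangencies from Duarte: from \cite{D1} for Theorems \ref{t.1} and \ref{t.2}, and from \cite{D3} for Theorem \ref{t.main}. The proof in \cite{D3} does use the splitting asymptotics. Theorems \ref{t.1}--\ref{t.henon} do not depend on it.

Several ideas below are borrowed. The reduction to the H\'enon family and the Baire argument follow \cite{G}. Our return map is a form of Chirikov's separatrix map \cite{Ch}, written in Shilnikov's cross form. Lemma \ref{l.ushiki} is a case of Ushiki's theorem \cite{U}. Convergence of separatrices to those of a limit flow is classical \cite{FS}, and step sizes in a complex sector appear in work of Fruchard and Sch\"afke \cite{F}. The weighted maximum in Lemma \ref{l.slope} is a familiar device from rescaling arguments such as Zalcman's lemma.

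Section \ref{s.split} bounds the splitting from below. Section \ref{s.horse} constructs the horseshoe and proves Theorem \ref{t.henon}. Theorem \ref{t.main} is proved in Section \ref{s.bif}, and Theorems \ref{t.1} and \ref{t.2} in Section \ref{s.std}.

\section{Splitting of separatrices for complex step size}\label{s.split}

\subsection{Rescaling and the unstable manifold}

Put $\varepsilon=2\cosh h-2$ and $a=-1+\varepsilon^2/4$. The substitution $X_j=\varepsilon x_j-\cosh h$ turns the H\'enon recurrence $X_{j+1}+X_{j-1}=a-X_j^2$ into
\begin{equation}\label{e.rec}
x_{j+1}-2x_j+x_{j-1}=\varepsilon(x_j-x_j^2).
\end{equation}
In the coordinates $x=x_j$, $y=(x_{j+1}-x_{j-1})/(2\sinh h)$, the shift $j\mapsto j+1$ is a polynomial automorphism $F=F_h$ of $\C^2$, affinely conjugate to $H_a$. The origin $O$ is a fixed point with multipliers $e^{\pm h}$. With $R(x,y)=(x,-y)$ we have
$$
RFR=F^{-1},\qquad F(x,y)=(x,y)+h\,(y,\,x-x^2)+O(h^2),
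$$
uniformly on bounded sets. The vector field $(y,x-x^2)$ has the homoclinic solution $\varphi_0(e^t)$, where
$$
\varphi_0(\zeta)=\left(\frac{6\zeta}{(1+\zeta)^2},\ \frac{6\zeta(1-\zeta)}{(1+\zeta)^3}\right).
$$
Fix $\alpha<\pi/2$ and let $\Sigma=\{0<|h|<h_0,\ |\arg h|<\alpha\}$, with $h_0$ small.

\begin{Lm}\label{l.param}
For $h\in\Sigma$ there is an injective holomorphic immersion $\varphi=\varphi_h:\C\to\C^2$ such that
$$
F\varphi(\zeta)=\varphi(e^h\zeta),\qquad \varphi(0)=O,\qquad \varphi'(0)=(6,6).
$$
It is holomorphic in $h$ and real for real $h$. As $h\to0$ in $\Sigma$, it converges to $\varphi_0$ uniformly on a neighborhood of $\{0,1\}$.
\end{Lm}

\begin{proof}
We look for a first component $\sum_{n\ge1}c_n\zeta^n$ with $c_1=6$. The second component then has coefficients $c_n\sinh nh/\sinh h$, and \eqref{e.rec} becomes
\begin{equation}\label{e.coef}
\frac{\sinh\frac{(n+1)h}2\,\sinh\frac{(n-1)h}2}{\sinh^2\frac h2}\;c_n=-\sum_{j=1}^{n-1}c_jc_{n-j},\qquad n\ge2.
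\end{equation}
Since $|\sinh z|\ge\re z\ge|z|\cos\alpha$ for $|\arg z|<\alpha$, the factor on the left is bounded away from zero, uniformly in $n$ and $h$. Comparison with the Catalan recursion gives $|c_n|\le C^n$. As $h\to0$ the factor tends to $n^2-1$, which gives the recursion for $\varphi_0$. Hence $\varphi_h\to\varphi_0$ on a fixed disc about $0$. The formula $\varphi(\zeta)=F^m\varphi(e^{-mh}\zeta)$ extends $\varphi$ to an injective immersion of $\C$.

Now let $|t|\le\frac12\cos\alpha$. Choose $m=O(1/|h|)$ so that $e^{t-mh}$ lies in that disc. The ray $t-sh$, $s\ge0$, stays a fixed distance from the poles $\pi i+2\pi i\mathbb Z$ of $\varphi_0(e^t)$. So the points $p_j=\varphi_0(e^{t-(m-j)h})$, $0\le j\le m$, are bounded and satisfy $F(p_j)=p_{j+1}+O(h^2)$. On bounded sets $F$ is $(1+O(|h|))$-Lipschitz, and Gronwall's inequality gives $\varphi_h(e^t)=p_m+o(1)$.
\end{proof}

\subsection{A lower bound for the splitting}

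At $\zeta=1$ the curve $\varphi_0$ crosses $\{y=0\}$ transversally. Thus $\varphi_h$ near $\zeta=1$ parametrizes a graph $x=X_h(y)$ over a fixed disc about $y=0$. The stable manifold $R\varphi_h(\C)$ contains the graph $x=X_h(-y)$. The difference
$$
D_h(y)=X_h(y)-X_h(-y)
$$
is bounded and holomorphic in $(h,y)$.

\begin{Lm}[Ushiki]\label{l.ushiki}
For real $h\in\Sigma$ the function $D_h$ is not identically zero.
\end{Lm}

\begin{proof}
Let $\psi=R\varphi$. Let $W\subset\C\setminus\{0\}$ be the open set of points near which $\varphi=\psi\circ g$ for some holomorphic $g$. By injectivity, $g$ is well defined on $W$ and has no zeros. Suppose that $D_h\equiv0$, so that $W\ne\emptyset$.

If $\zeta_j\in W$ tend to $\zeta_*\notin W\cup\{0\}$, then $g(\zeta_j)\to\infty$. Indeed, suppose a subsequence tends to $u\in\C$. A local equation of the germ of $\psi$ at $u$, composed with $\varphi$, vanishes at these $\zeta_j$ and hence identically. This would put $\zeta_*$ in $W$.

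So $1/g$, extended by zero, is continuous on $\C\setminus\{0\}$ and holomorphic off its zeros. By Rad\'o's theorem it is holomorphic, and therefore $W$ is dense. For $\zeta\in W$ the orbit of $\varphi(\zeta)$ is homoclinic, so $s=\sup_j|x_j|$ is finite, and \eqref{e.rec} gives $\varepsilon s^2\le(4+\varepsilon)s$. The first component of $\varphi$ is thus a bounded nonconstant entire function, which is impossible.
\end{proof}

\begin{Lm}\label{l.lower}
Let $\nu>0$. There are arbitrarily small real $y$ for which, with some constant $A$,
$$
|D_h(y)|\ge\exp(-Ah^{-1-\nu/2})
$$
along a sequence of real $h\downarrow0$.
\end{Lm}

\begin{proof}
Put $\beta=1+\nu/2$ and take $\alpha=\pi/(2\beta)$. By Lemma \ref{l.ushiki} there are arbitrarily small real $y$ such that $h\mapsto D_h(y)$ is not identically zero. In the variable $z=h^{-\beta}$ it is a bounded holomorphic function $u$ on a half-plane $\re z\ge z_0$.

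Suppose that $e^{A(z-z_0)}u(z)$ is bounded on the real ray. The Phragm\'en--Lindel\"of principle bounds it first in the two quadrants, and then by $\sup|u|$ in the half-plane. If this held for every $A>0$, then $u$ would vanish. So for some $A$ the function is unbounded on the ray.
\end{proof}

\section{Construction of a horseshoe for the area preserving H\'enon family}\label{s.horse}

From now on $h>0$ is real and small. Constants, including those in $O(\cdot)$ and $\asymp$, are independent of $h$. We use the maximum norm. After multiplying $\zeta$ by a real constant that tends to $1$, we may assume $R\varphi(1)=\varphi(1)$.

\subsection{Passage near the saddle}

The map $\Phi(\xi,\eta)=\varphi(\xi)+R\varphi(\eta)$ is a holomorphic chart on a fixed bidisc, and it converges to a chart as $h\to0$. In this chart $R$ exchanges $\xi$ and $\eta$. The map $\widehat F=\Phi^{-1}F\Phi$ differs from $(e^h\xi,e^{-h}\eta)$ by a holomorphic term of size $O(h)$ that vanishes on both axes, and so is divisible by $\xi\eta$. In logarithmic coordinates $\xi=e^p$, $\eta=e^q$ it is therefore
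\begin{equation}\label{e.log}
(p,q)\mapsto(p+h,\,q-h)+O\big(h(e^p+e^q)\big),
\end{equation}
with the same bound for the first derivatives of the error.

Fix a small $\kappa>0$ and let $m=\lceil h^{-1}\log(1/\kappa)\rceil$. We move the chart to the point $\varphi(1)$ by setting
$$
\Psi(t,E)=F^m\Phi(e^{t-mh},E),\qquad |t|\le3,\quad |E|\le\kappa .
$$
This map is injective, and $\Psi(t,0)=\varphi(e^t)$. For $E>0$ we also use the coordinates $(t,q)$, where $q=\log E$. By \eqref{e.log}, in these coordinates
\begin{equation}\label{e.step}
F(t,q)=(t+h,\,q-h)+O(\kappa h).
\end{equation}
In this subsection the implied constants are also independent of $\kappa$ and $n$.

\begin{Lm}\label{l.pass}
Let $nh\ge mh+3$. On the square $|t|\le2$, $|q+nh|\le2$, the involution $F^{n+m}R$ is given by a map
$$
J_n(t,q)=(q+nh,\ t-nh)+O(\kappa),
$$
where the error is measured in the $C^1$ norm.
\end{Lm}

\begin{proof}
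By reversibility, $F^{n+m}R\Psi(t,e^q)=F^m\Phi\widehat F^{\,n-m}(e^q,e^{t-mh})$. Let $(p_j,q_j)$, $0\le j\le n-m$, be the logarithmic coordinates of this $\widehat F$-orbit. As long as they stay within $1$ of $(q+jh,\ t-mh-jh)$, we have
$$
e^{p_j}+e^{q_j}\le e^3\kappa\,(e^{-(n-m-j)h}+e^{-jh}).
$$
So the errors in \eqref{e.log} sum to $O(\kappa)<1$, and by induction the bound holds for all $j$. The derivative is a product of matrices $I+O(h(e^{p_j}+e^{q_j}))$, which is $I+O(\kappa)$.
\end{proof}

\begin{Cor}\label{c.many}
Let $z=(t,q)$ and $w$ depend on $h$, with $|t|\le\frac12$, $q\to-\infty$, $w\to0$ and $w/h\to\infty$. For small $h$ there are $N=\lfloor w/(10h)\rfloor$ consecutive integers $n$ such that $|J_nz-z|\le w/4$ and $|q+nh|\le1$.
\end{Cor}

\begin{proof}
By \eqref{e.step}, $|J_{n+1}z-J_nz|\le2h$. So for some $n$ with $q+nh=t+O(\kappa)$, the vector $v=J_nz-z$ satisfies $|v_1|\le2h$. Since $J_n$ is an involution,
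$$
-v=J_n(z+v)-J_n(z)=(v_2,v_1)+O(\kappa|v|).
$$
Hence $v=O(h)$. Take $N$ consecutive integers starting from this $n$.
\end{proof}

\subsection{Choice of two symmetric points}

Now $\kappa$ is fixed. The map $F^m$ converges to the flow of the limit field at time $\log(1/\kappa)$. So $\Psi$ converges to a holomorphic chart on a complex neighborhood of $(0,0)$. Write the reflection in the chart $\Psi$ as
$$
G=\Psi^{-1}R\Psi=(T,B),\qquad \Theta(t)=B(t,0).
$$
The curves $\{E=0\}$ and $\{B=0\}$ lie in $W^u(O)$ and $W^s(O)$ respectively, and $\Theta$ measures their splitting.

The limit of $G$ sends $(t,0)$ to $(-t,0)$. Its derivative at the origin is triangular and conjugate to $R$, so $B_E(0,0)\to1$. We can therefore fix $\rho\in(0,\frac1{10})$ such that $G$ is holomorphic, with uniformly bounded first and second derivatives, for $|t|,|E|\le3\rho$, and
$$
T(t,0)\to-t,\qquad\Theta\to0,\qquad|\det DG|\asymp1
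$$
there, with $\frac12\le B_E\le2$ at real points. Moreover $R\varphi(e^{jh})=\varphi(e^{-jh})$, so $\Theta$ vanishes at the multiples of $h$.

Fix $\nu\in(0,\frac14)$ and put $\theta=h^\nu$.

\begin{Lm}\label{l.slope}
Along a sequence $h\downarrow0$ there are $t_*\in[-\rho/2,\rho/2]$ and $L\in(0,h]$ such that
$$
|\Theta(t_*)|\le hL,\qquad L/2\le|\Theta'(t)|\le2L\quad\text{for }|t-t_*|\le h\theta/6 .
$$
\end{Lm}

\begin{proof}
Let $r=h\theta$. Take a small $y$ and a sequence of $h$ from Lemma \ref{l.lower}. Then $(X_h(y),y)=\Psi(t,0)$ for some real $|t|\le\rho/4$. Its mirror image $\Psi(T(t,0),\Theta(t))$ is within $O(|\Theta(t)|)$ of the graph of $X_h$, so $D_h(y)=O(|\Theta(t)|)$. Since $\Theta(0)=0$, we get
$$
\max_{[-\rho/4,\,\rho/4]}|\Theta'|\ge e^{-o(1)/r}.
$$
We may assume $|\Theta'|,|\Theta''|\le1$ for complex $|t|\le2\rho$.

Let $t_*$ maximize the modulus of
$$
u(t)=\Theta'(t)\,e^{-t^2/r}
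$$
on $[-\rho,\rho]$, and put $L=|\Theta'(t_*)|$. The lower bound above gives $|u(t_*)|\ge e^{-\rho^2/(4r)}$, which forces $|t_*|\le\rho/2$. By maximality, $|\Theta'|\le L$ between $0$ and $t_*$. That interval contains a zero of $\Theta$ within $h$ of $t_*$, so $|\Theta(t_*)|\le hL$. By Rolle's theorem $\Theta'$ also vanishes within $h$ of $t_*$, so $L\le h$.

Consider $u(t)e^{2i\rho t/r}$ on the rectangle $|\re t|\le\rho$, $0\le\im t\le\rho$. Its modulus is at most $|u(t_*)|$ on the real side, and at most $e^{-\rho^2/r}\le|u(t_*)|$ on the other three. The maximum principle and complex conjugation give
$$
|u(t)|\le|u(t_*)|\,e^{2\rho|\im t|/r}\qquad\text{for }|\re t|,|\im t|\le\rho.
$$
On the disc $|t-t_*|\le r$ this yields $|\Theta'|\le Le^{3\rho+r}\le2L$. By the Schwarz lemma, $|\Theta'(t)-\Theta'(t_*)|\le3L|t-t_*|/r$ on that disc.
\end{proof}

From now on $h$ belongs to this sequence.

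\begin{Lm}\label{l.points}
There are points $(t_1,E_1)$ and $(t_2,E_2)$, exchanged by $G$, such that $|t_i|\le\rho$,
$$
h\theta^2L=E_1\le E_2\le9hL,
$$
and $|B_t|\asymp L$ on the rectangles $|t-t_i|\le h\theta/10$, $|E|\le10hL$.
\end{Lm}

\begin{proof}
The function $\min(E,B(t_*,E))$ is at most $0$ at $E=0$ and at least $hL$ at $E=4hL$. Choose $E\in(0,4hL]$ where it equals $h\theta^2L$. Then $B(t_*,E)\le9hL$. Our points are $(t_*,E)$ and $G(t_*,E)$, ordered by height.

Let $I=\{|t-t_*|\le h\theta/6\}$. Since $B_t(t,E)=\Theta'(t)+O(|E|)$, the bound on $B_t$ holds over $I$. The identity $DG\circ G=(DG)^{-1}$ gives $B_t\circ G=-B_t/\det DG$. So $|B_t|\asymp L$ also on the curve $G(I\times\{0\})$. This curve lies at height $O(hL)$, so the bound holds over its projection $T(I,0)$ for all $|E|\le10hL$. Finally, $T_t(t,0)\to-1$ and $T(t_*,E)-T(t_*,0)=O(h^2)$. Hence $T(I,0)$ contains the interval of radius $h\theta/10$ about $T(t_*,E)$.
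\end{proof}

\subsection{Branches of the return map}

We work in the coordinates $(t,q)$, in which $G$ becomes $\widehat G=(T,\log B)$. For $i=1,2$ put $i'=3-i$ and $z_i=(t_i,q_i)=(t_i,\log E_i)$. Let $w=\theta^4$, and define a square and a thin rectangle inside it by
$$
Q_i=z_i+[-w,w]^2,\qquad V_i=z_i+[-h\theta^3,h\theta^3]\times[-w,w].
$$
Since $\nu<\frac14$, Corollary \ref{c.many} applies to $z_i$. Let $\cN_i$ be the resulting set of $N\asymp h^{-1+4\nu}$ integers. For $n\in\cN_{i'}$, the \emph{branch}
$$
g=(g_1,g_2)=J_n\circ\widehat G|_{V_i}
$$
represents the iterate $F^{n+m}$, and $|g(z_i)-z_{i'}|\le w/4$.

\begin{Lm}\label{l.branch}
Each branch satisfies $\|Dg\|,\|(Dg)^{-1}\|\le Ch^{-1-2\nu}$. For $|t'-t_{i'}|\le w$ and $|q-q_i|\le w$, the equation $g(t,q)=(t',q')$ has a unique solution
$$
t=\tau(t',q),\qquad q'=\chi(t',q)
$$
with $(t,q)\in V_i$. The point $(t',q')$ lies in $Q_{i'}$, and $\tau,\chi$ are $\frac12$-Lipschitz.
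\end{Lm}

\begin{proof}
On $V_i$ we have $T=t_{i'}+O(h)$ and
$$
B=E_{i'}+O(Lh\theta^3+hLw)=E_{i'}(1+O(\theta)).
$$
In particular $g$ is defined on $V_i$. Put $A=L/E_{i'}$, so that $1/(9h)\le A\le1/(h\theta^2)$. Then $|\partial_t\log B|\asymp A$. The other three entries of $D\widehat G$, namely $T_t$, $ET_E$ and $EB_E/B$, are $O(hA)$. Since $DJ_n$ exchanges the coordinates up to $O(\kappa)$,
$$
|\partial_tg_1|\asymp A,\qquad|\partial_tg_2|\le\tfrac14|\partial_tg_1|,\qquad
\partial_qg=O(hA),\qquad|\det Dg|\asymp E_i/E_{i'}.
$$
Hence $\|Dg\|=O(L/E_{i'})$ and $\|(Dg)^{-1}\|=O(L/E_i)$, which gives the first claim.

Fix $q$. Then $g_1(t_i,q)-t'=O(hAw)$. As $t$ moves from $t_i$ to either side of $V_i$, the function $g_1$ changes monotonically by an amount comparable to $hA\theta^3$. Since $w=o(\theta^3)$, the solution $\tau$ exists and is unique. Implicit differentiation gives
$$
\tau_{t'}=O(h),\quad\tau_q=O(h),\quad|\chi_{t'}|\le\tfrac14,\quad
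\chi_q=\frac{\det Dg}{\partial_tg_1}=O(h).
$$
Comparing with the solution $z_i\mapsto g(z_i)$, we get $|\chi-q_{i'}|\le\frac w4+\frac12\cdot\frac{5w}4<w$.
\end{proof}

\subsection{Final step}

\begin{proof}[Proof of Theorem \ref{t.henon}]
\emph{The hyperbolic set.} Take a bi-infinite sequence of branches that go alternately from $Q_1$ to $Q_2$ and back. By Lemma \ref{l.branch}, the equations
$$
t^{j}=\tau_j(t^{j+1},q^{j}),\qquad q^{j+1}=\chi_j(t^{j+1},q^{j})
$$
define a contraction of the product of the squares. So exactly one orbit follows the sequence. It depends continuously on the sequence, and it lies in the thin rectangles. Let $\Lambda_i\subset V_i$ be the compact set of points obtained in this way.

The Lipschitz bounds show that the branches preserve the cone $|dq|\le|dt|$ and expand its vectors by at least $2$. Their inverses do the same for the cone $|dt|\le|dq|$. The one-sided versions of the equations describe the local unstable and stable manifolds. These are $\frac12$-Lipschitz graphs across $Q_i$, over $t$ and over $q$ respectively.

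By \eqref{e.step}, each step of $F$ increases $t$ by more than the width of $V_i$. Thus $F^j(V_i)\cap V_i=\emptyset$ for $0<j<N$. A point of $\Lambda_i$ therefore determines both its next and its previous branch, and the coding is a homeomorphism. The return times are bounded, so the $F$-orbit of $\Lambda_1$ is a transitive hyperbolic Cantor set $\Lambda$.

\emph{Its dimension.} Let $K=2Ch^{-1-2\nu}$, with $C$ from Lemma \ref{l.branch}. By compactness there is $s>0$, depending on $h$, such that points of $\Lambda_i$ at distance less than $s$ have the same next and previous branches, and one step in either direction multiplies their distance by at most $K$. So all points of a subset of $\Lambda_1$ of diameter less than $sK^{-j}$ share $j$ future and $j$ past branches. The uniform Bernoulli measure of such a subset is at most $N^{-2j}$. By the mass distribution principle,
$$
\dim_H\Lambda\ge\frac{2\log N}{\log K}=\frac{2(1-4\nu)}{1+2\nu}+o(1).
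$$
This exceeds $2-\delta$ if $\nu$, and then $h$, are small.

\emph{Its relation to the saddle.} For $|q-q_2|\le2w$ we have $B(t_2,e^q)=E_1+O(hLw)=O(h\theta^2L)$. By Lemma \ref{l.points}, the equation $B=0$ therefore defines a curve $\gamma\subset W^s(O)$ of the form
$$
t=t_2+O(h\theta^2),\qquad dt/dq=O(h),\qquad|q-q_2|\le2w .
$$
It crosses the local unstable manifolds in $Q_2$ transversally. For $n\in\cN_2$, the curve $J_n\gamma$ lies in $W^u(O)$. By Lemma \ref{l.pass} it is a graph over $t$ with slope $O(\kappa)$. It passes within $w/4+O(h)$ of $z_2$ and crosses $Q_2$ from side to side. So it meets the local stable manifolds transversally.

Thus $\Lambda$ and $O$ are homoclinically related. By the standard fact (H1) below, they lie in a common horseshoe.
\end{proof}

\section{Conservative homoclinic bifurcations: the proof}\label{s.bif}

\subsection{Standard facts on horseshoes}

We use three facts about smooth surface diffeomorphisms.

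\begin{itemize}
\item[(H1)] Two transitive hyperbolic Cantor sets that intersect or are homoclinically related lie in a common horseshoe. One of them may be replaced by a saddle orbit. Indeed, after adding two heteroclinic orbits if necessary, the union is a chain transitive subshift, and shadowing embeds its finite type approximations as horseshoes. See \cite{An}.
\item[(H2)] The dimension of a horseshoe varies continuously under $C^2$ perturbations \cite{MM,PV}.
\item[(H3)] A horseshoe $\Lambda$ of a conservative map carries an ergodic measure of full support for which every set of positive measure has dimension $\dim_H\Lambda$. This follows from \cite{MM,Y}, because preservation of area makes the equilibrium states for the stable and unstable dimensions coincide.
\end{itemize}

\subsection{Renormalization}

Let $\{f_\mu\}$ be a $C^\infty$ conservative family with a periodic saddle $P_\mu$. Part (a) of the next lemma is the renormalization theorem of \cite{MR}. Part (b) is a variant of \cite[Lemma 2]{D2} and \cite[\S6.4]{PT}. We include a proof in order to have exactly the form we need.

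\begin{Lm}\label{l.ren}
Suppose that a quadratic tangency between $W^u(P_\mu)$ and $W^s(P_\mu)$ unfolds generically at $\mu=0$, and let $a\in\R$.

\textup{(a)} There are $\mu_n\to0$ and charts in which iterates $T_n$ of $f_{\mu_n}$ converge to $H_a$, in $C^3$ on compact sets. The images of any compact set under the charts shrink to a point of the orbit of tangency.

\textup{(b)} Suppose also that $a>-1$ is close to $-1$, and that the two tangent branches have a transversal intersection at $\mu=0$. Then for large $n$ the continuation of the saddle of $H_a$ is homoclinically related to $P_{\mu_n}$.
\end{Lm}

\begin{proof}
Passing to an iterate, assume that $P_0$ is fixed, with multipliers $0<\lambda<1<\lambda^{-1}$. Put $\sigma=\lambda^n$. We use the following form of the local map \cite[Lemmas 1 and 3]{DGG}. There are coordinates $(x,y)$ near $P_\mu$, smooth in $\mu$, in which the area form is constant, $W^s_{loc}=\{y=0\}$ and $W^u_{loc}=\{x=0\}$. In them, orbit segments $(x_j,y_j)_{j=0}^n$ are parametrized by $(x_0,y_n)\in[-1,1]^2$, and
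$$
x_n=\sigma(x_0+o(1)),\qquad y_0=\sigma(y_n+o(1)).
$$
Here $o(1)$ is in $C^3$ as $n\to\infty$, uniformly for $\mu=O(\sigma)$.

Choose points $(0,y^-)$ and $(x^+,0)$ on the orbit of tangency. We may assume $0<x^+,y^-<\lambda$. The iterate of $f_\mu$ joining them has the form
$$
(x,\,y^-+Y)\mapsto\big(x^++\mathcal A(x,Y,\mu),\ \mathcal B(x,Y,\mu)\big).
$$
At the origin $\mathcal A=\mathcal B=\mathcal B_Y=0$. The values $b=\mathcal A_Y$, $c=\mathcal B_x$, $d=\frac12\mathcal B_{YY}$, $e=\mathcal B_\mu$ there satisfy $bc=-1$ and $de\ne0$. Put $x_0=x^++\sigma u$ and $y_n=y^-+\sigma v$. The return map $T_n:(u,v)\mapsto(u',v')$ is given by
\begin{equation}\label{e.return}
\sigma u'=\mathcal A(x_n(u,v),\sigma v,\mu),\qquad y_0(u',v')=\mathcal B(x_n(u,v),\sigma v,\mu).
\end{equation}

(a) Let $\hat a=\sigma^{-2}\big(\mathcal B(x_n(0,0),0,\mu)-y_0(0,0)\big)$. For $\mu=\sigma s$ we have $\sigma\hat a=es+cx^+-y^-+o(1)$. By the intermediate value theorem, $\hat a$ takes any prescribed value at some $\mu_n=\sigma s_n$ with $s_n\to(y^--cx^+)/e$. Taylor's formula in \eqref{e.return} shows that $T_n$ converges to
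$$
(u,v)\mapsto(bv+k_1,\ \hat a+cu+k_2v+dv^2),
$$
where $k_1,k_2$ do not depend on $\hat a$. In the coordinates $\big(-d(u-k_1)/b-k_2/2,\ -dv-k_2/2\big)$ this map is $H_a$, with $a=-d\hat a+\mathrm{const}$.

(b) Fix a small $\eta>0$ and a large $K$, and let $S=\{\operatorname{sgn}(d)\,v\ge\max(|u|,K)\}$. Consider the points of $S$ with $|v|\le\eta/\sigma$ whose image satisfies $|y_n|\le1$. For large $n$, Taylor's formula in \eqref{e.return} gives there
$$
u'=O(|v|),\quad v'=dv^2(1+O(\eta))+O(|v|),\quad
\frac{\partial v'}{\partial v}=2dv(1+O(\eta))+O(1),
$$
and the other three partial derivatives are $O(1)$. So $T_n$ maps these points into $S$, at least doubles $|v|$, and sends $1$-Lipschitz graphs over $v$ to graphs of the same kind.

For real $h$, \eqref{e.coef} gives $(-1)^{j-1}c_j>0$ for all $j$. So, as $\zeta\to-\infty$, the function $x(\zeta)=\sum c_j\zeta^j$ tends to $-\infty$, while $x(e^h\zeta)/x(\zeta)$ and $x'(e^h\zeta)/x'(\zeta)$ tend to $+\infty$. Hence an unstable branch of the saddle of the limit map has a fundamental arc that is nearly vertical and lies in the interior of $S$. The same is true for $T_n$ when $n$ is large.

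The images of this arc form a $1$-Lipschitz graph over $v$. It starts at $y_n=y^-+O(\sigma)$ and continues until $y_n=\operatorname{sgn}d$, because a point with $|v|=\eta/\sigma$ would be mapped beyond that boundary. If $d<0$, the graph crosses $\{y_n=0\}\subset W^s(P_{\mu_n})$ transversally. If $d>0$, use the hypothesis to find a transversal homoclinic point $(0,y^*)$ of $f_0$ with $y^-<y^*<1$. Since $x_n=O(\sigma)$ in $C^1$, the stable arc near this point appears in the coordinates $(x_0,y_n)$ as a graph $y_n=y^*+o(1)$ of slope $o(1)$. Our graph crosses it transversally.

The same argument for $f_\mu^{-1}$, whose return map is $T_n^{-1}$, gives the opposite intersection.
\end{proof}

\subsection{Intervals with dense tangencies}

\begin{Prop}\label{p.dense}
Suppose that $P_\mu$ has a generically unfolding quadratic homoclinic tangency for a dense set of $\mu$ in an open interval $I$.

\textup{(a)} For every $\delta>0$, the set of $\mu\in I$ for which $P_\mu$ lies in a horseshoe of dimension greater than $2-\delta$ is open and dense.

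\textup{(b)} For a residual set of $\mu\in I$, the saddle $P_\mu$ lies in horseshoes of dimension arbitrarily close to $2$, and every point of $H(P_\mu,f_\mu)$ is a limit of generic elliptic points.
\end{Prop}

\begin{proof}
(a) Openness follows from (H2). For each of the four pairs of a stable and an unstable branch, the parameters at which the pair has a transversal intersection form an open set. The boundaries of these four sets are nowhere dense, so the tangency parameters outside them are still dense.

Let $\mu_0$ be such a parameter. Unfolding the tangency creates transversal intersections of the two tangent branches. So $\mu_0$ lies in the closure of the corresponding open set, and hence in the set itself. Apply Lemma \ref{l.ren} at $\mu_0$, with $a$ from Theorem \ref{t.henon}. By (H2) we obtain, arbitrarily close to $\mu_0$, a transitive hyperbolic Cantor set of dimension greater than $2-\delta$ that is homoclinically related to $P_\mu$. Now use (H1).

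(b) For $U$ in a countable base of $M^2$, let $I_U$ be the set of $\mu$ for which $U$ contains a transversal homoclinic point of $P_\mu$. Let $I'_U$ be the set for which $U$ contains a generic elliptic point. Both sets are open. We claim that $I'_U$ is dense in $I_U$.

Take a tangency parameter $\mu_0\in I_U$ and an arc of $W^u(P_\mu)$ in $U$ that crosses $W^s(P_\mu)$ transversally. By the inclination lemma with parameters \cite{PT}, pieces of its iterates converge to the unstable arc at the tangency, in $C^2$ jointly with $\mu$. So there are generically unfolding quadratic tangencies, at parameters arbitrarily close to $\mu_0$, whose orbits meet $U$. The map $H_a$ has a generic elliptic fixed point for all but finitely many $a\in(-1,3)$ \cite{MR,DGG}. Lemma \ref{l.ren}(a), with such an $a$, gives generic elliptic orbits that meet $U$. This proves the claim.

Remove from $I$ the nowhere dense sets $I_U\setminus I'_U$, and intersect with the sets in (a) for $\delta=1,\frac12,\frac13,\dots$
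\end{proof}

The intervals needed for Theorem \ref{t.main} come from the conservative Newhouse theorem. We state it in the form used in \cite{G}.

\begin{ThmA}[Duarte {\cite[Theorem B]{D3}}]
Under the hypotheses of Theorem \ref{t.main} there is an open set $\mathcal U_0$, with $0\in\overline{\mathcal U_0}$, on which $P_\mu$ lies in a horseshoe $\Lambda^*_\mu$ with persistent homoclinic tangencies. For a dense set of $\mu\in\mathcal U_0$, the saddle $P_\mu$ has a generically unfolding quadratic homoclinic tangency.
\end{ThmA}

\begin{proof}[Proof of Theorem \ref{t.main}]
Apply Proposition \ref{p.dense} to the components of $\mathcal U_0$, and let $\mathcal U$ be the open dense subset given by part (a). By (H1), the horseshoe from (a) and $\Lambda_\mu^*$ lie in a common horseshoe. This gives (1). Statement (2) is inherited from $\mathcal U_0$. Part (b) gives (3.1) and (3.2). Finally, in a horseshoe containing $P_\mu$, almost every point for the measure in (H3) has dense forward and backward orbits. These points have the same dimension as the horseshoe, which gives (3.3).
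\end{proof}

\section{The stochastic sea of the standard map: the proof}\label{s.std}

We need the following results about the standard family.

\begin{ThmB}[Duarte {\cite[Theorems A and C]{D1}}]
There are $k_0>0$ and horseshoes $\Lambda_k$ of $f_k$, $k\ge k_0$, that satisfy items (1) and (2) of Theorem \ref{t.1}. For every $k\ge k_0$ and every periodic point $P\in\Lambda_k$, the continuation of $P$ has a generically unfolding quadratic homoclinic tangency for a dense set of parameters in $[k,\infty)$.
\end{ThmB}

\begin{proof}[Proof of Theorems \ref{t.1} and \ref{t.2}]
By Theorem B, every point of $[k_0,\infty)$ is the left endpoint of an open interval on which some periodic point $P_k\in\Lambda_k$ satisfies the hypothesis of Proposition \ref{p.dense}. Countably many of these intervals have dense union, so it suffices to work on one of them.

By (H1), the horseshoe from Proposition \ref{p.dense}(a) and $\Lambda_k$ lie in a common horseshoe. This proves Theorem \ref{t.2}.

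Now let $k$ belong to the residual set of Proposition \ref{p.dense}(b). Put $\Lambda_k^{(0)}=\Lambda_k$. Using (H1), let $\Lambda_k^{(n)}$ be a horseshoe that contains both $\Lambda_k^{(n-1)}$ and a horseshoe through $P_k$ of dimension greater than $2-1/n$. Items (1)--(3) hold by construction.

Any two open sets that meet $\Omega_k$ meet a common $\Lambda_k^{(n)}$, so $\Omega_k$ is transitive. A ball centered on $\Omega_k$ meets $\Lambda_k^{(n)}$ for all large $n$, and by (H3) the intersection has dimension greater than $2-1/n$. This gives (4) and (5). Since $\Omega_k\subset H(P_k,f_k)$, item (6) follows from Proposition \ref{p.dense}(b).
\end{proof}

\end{document}
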